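\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathrm{A}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\cC}{\mathrm{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\js}{\jmath_\sharp}

\title{Link forms and Witt groups of constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann and Woolf decomposed the Witt groups of constructible sheaves on a stratified space with even-dimensional strata into summands indexed by the strata. We give a formula for the components of an arbitrary self-dual complex, with no condition on the form, the links or the fundamental groups. Each component is the local system of Cappell and Shaneson plus a form on the cohomology of the link. The second term is needed even for smooth maps with isolated singular fibres: the Cappell--Shaneson signature formula fails for such maps to any closed oriented manifold of even dimension at least four.

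We also remove the hypothesis on the dimensions of the strata. Link forms give a presentation of the Witt groups of any stratified space with finitely many strata. After inverting $2$ these groups are the homology of a differential on the direct sum of the Witt groups of the strata. Integrally this is false.
\end{abstract}

\maketitle

\section{Introduction}

The signature of a compact oriented Witt space $Y$ can be computed on any compact space $X$ to which $Y$ maps. If $f\colon Y\to X$ is a stratified map then $Rf_*\IC(Y)$ is a self-dual constructible complex, and the signature depends only on its class in a Witt group. This leads to two problems: to compute the group, and to find the class from the behaviour of the complex near each stratum.

Throughout, $X$ is a topologically stratified space with finitely many strata, each connected, and $\F$ is a field of characteristic different from $2$. We write $W_n(X)$, for $n\in\Z/4$, for the Balmer--Witt groups of the constructible derived category of sheaves of $\F$-vector spaces with Verdier duality $D$. For a stratum $S$ the group $W_n(S)$ vanishes if $n-\dim S$ is odd. If $n-\dim S$ is $0$ or $2$ modulo $4$ it is the Witt group of symmetric or antisymmetric forms, respectively, on local systems, with values in the orientation sheaf.

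Suppose first that all strata have even dimension. Sch\"urmann and Woolf \cite[Proposition 2.14, Corollary 3.2]{SW} proved that there is a \emph{canonical decomposition}
\begin{equation}\label{sum}
W_n(X)\cong\bigoplus_S W_n(S).
\end{equation}
Write $c_S(\beta)$ for the components of a non-degenerate form $\beta\colon\mathcal B\to D\mathcal B$. There is a natural candidate for $c_S(\beta)$. If $k_S$ is the inclusion of $S$, it is the form $\nu_S(\beta)$ on the image of $k_S^!\mathcal B\to k_S^*\mathcal B$ in cohomological degree $-\dim S/2$. Cappell and Shaneson \cite[Theorem 2.1]{CS} stated that
\begin{equation}\label{cs}
[\beta]=\sum_S[\jmath_{S!*}\nu_S(\beta)],
\end{equation}
where $\jmath_{S!*}$ is intermediate extension. Sch\"urmann and Woolf found a perverse sheaf on a space of depth two for which this fails. For perverse sheaves they proved that (\ref{cs}) holds, and is the canonical decomposition, if $\beta$ is anisotropic or if the middle twisted intersection cohomology of all links vanishes \cite[Proposition 3.7, Corollary 3.11]{SW}. In general they obtain $c_S(\beta)$ from an algorithm which requires successive choices of maximal isotropic subobjects.

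Our first result needs none of these conditions. A symmetric morphism $e\colon\mathcal M\to D\mathcal M[1]$, defined on the strata of larger dimension than $S$, has a \emph{link form}
\[
q_e(x,y)=\langle x,e(y)\rangle,\qquad x,y\in\mathbb H^{-1-\dim S/2}(L;\mathcal M).
\]
Here $L$ is the link of $S$ and the bracket is Poincar\'e--Verdier duality on $L$. This is a form on a local system on $S$. We attach to $\beta$ a canonical such morphism, built from the perverse truncations of $\mathcal B$ and a socle filtration. Call its link form $q_S(\beta)$; see Definition \ref{def qS}.

\begin{theorem}\label{main formula}
Suppose all strata of $X$ have even dimension. For every non-degenerate symmetric or antisymmetric form $\beta$ on a constructible complex, and every stratum $S$,
\[
c_S(\beta)=[\nu_S(\beta)]+[q_S(\beta)].
\]
\end{theorem}

This gives necessary and sufficient conditions for (\ref{cs}) to hold, and for $\nu_S$ to compute $c_S$ (Corollary \ref{criteria}). The correction has two sources (Proposition \ref{leray}). One is the extensions in the perverse sheaf ${}^pH^0\mathcal B$, which account for the example in \cite{SW}. The other is the differentials of the perverse Leray spectral sequence of the link. These are present already in depth one, and they affect the geometric application of (\ref{cs}).

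For a stratified map $f\colon Y\to X$ let $F_S=f^{-1}N/f^{-1}L$, where $N$ is a normal slice to $S$ with boundary $L$. When the strata are simply connected, (\ref{cs}) yields the Cappell--Shaneson signature formula
\begin{equation}\label{cs signature}
\sigma(Y)=\sum_S\sigma(F_S)\,\sigma(\overline S),
\end{equation}
see \cite{CS} and \cite[\S1]{MS}. Corollary \ref{signature} is a corrected version, and the correction cannot be omitted.

\begin{theorem}\label{counterexample}
Let $X$ be a closed connected oriented smooth manifold of dimension $2n\geq4$, and let $r\in\Z$. There are a closed oriented smooth $4n$-manifold $Y$ and a smooth stratified map $f\colon Y\to X$ with the following properties. The map is a fibre bundle away from a finite set $P$, every fibre is diffeomorphic to $S^1\times S^{2n-1}$, and
\[
\sigma(Y)=0,\qquad \nu_{X-P}=0,\qquad \sum_{x\in P}\sigma(F_x)=r.
\]
In particular (\ref{cs signature}) fails for a smooth map to $S^4$ with three singular fibres.
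\end{theorem}

Now allow strata of any dimension. There need be no self-dual $t$-structure, and (\ref{sum}) fails even for a closed interval. Link forms still control the Witt groups. Write $MW_n$ for the monoid of isometry classes of non-degenerate forms of degree $n$, and $\partial e$ for the form on the cone of a symmetric morphism $e$.

\begin{theorem}\label{all strata}
Let $X$ have strata of arbitrary dimensions.
\begin{enumerate}
\item Let $S$ be a closed stratum, $U=X-S$, and $n\equiv\dim S$ modulo $2$. The map $\beta\mapsto([\nu_S(\beta)],\beta|_U)$ identifies $W_n(X)$ with the quotient of $W_n(S)\times MW_n(U)$ by the submonoid of pairs $(-[q_e],\partial e)$. The group $W_{n+1}(X)$ is the kernel of the map $W_{n+1}(U)\to W_n(S)$ given by $[e]\mapsto[q_e]$.
\item Suppose $IH^{\dim L/2}(L;\mathcal L)=0$ whenever $\mathcal L$ is a self-dual simple local system on a stratum $S$ and $L$ is an even-dimensional link in $\overline S$ of a stratum of $\overline S-S$. Then there is a canonical isomorphism (\ref{sum}).
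\item There is a differential of degree $-1$ on $\bigoplus_SW_*(S)\otimes\Z[\frac12]$, which lowers the dimension of strata and has homology $W_*(X)\otimes\Z[\frac12]$. If $-1$ is a square in $\F$ this holds without inverting $2$.
\item For $\F=\R$ there is a space with three strata for which no differential of degree $-1$ on $\bigoplus_SW_*(S)$ has homology $W_*(X)$.
\end{enumerate}
\end{theorem}

The hypothesis of (2) is empty when all strata have even dimension, so (2) contains the theorem of Sch\"urmann and Woolf. Part (4) disproves the most natural unconditional extension of that theorem. The presentation in (1) adds one stratum at a time, and the differential in (3) depends on choices; we do not have a closed formula for it.

The proofs rest on a gluing theorem for triangulated categories with duality, Theorem \ref{gluing}. In contrast to \cite[\S2.6]{SW} it needs neither a noetherian heart nor a $t$-structure on the quotient. We prove it in \S\ref{algebra} and apply it in \S\ref{geometry}.

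Several of the ideas have earlier sources. Lemma \ref{reduction} is a form of Balmer's sub-lagrangian construction \cite[\S4]{Bal}. Theorem \ref{splitting} extends the splitting relation \cite[Theorem 2.19]{SW}. For an object of the heart, \cite[\S2.6]{SW} already has a correction term, expressed as the intermediate restriction of a reduced form. Theorem \ref{gluing} can be seen as an explicit description, on homotopy groups, of the $L$-theory fibre sequence of a split Poincar\'e--Verdier sequence \cite{CDH}. For smooth fibre bundles, the signatures of the Leray terms in Proposition \ref{leray} make up Dai's invariant $\tau$ \cite{Dai}, up to sign conventions; see also \cite{Hun}. Friedman and Hunsicker \cite[\S1]{FH} suggested that hypercohomology spectral sequences should play the corresponding role for perverse signatures in higher depth. The condition in Theorem \ref{all strata}(2) is a twisted form of Siegel's Witt condition \cite{Sie}, and the proof of (3) follows the construction of connection matrices \cite{Fra}.

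\section{Witt groups}\label{algebra}

\subsection{Triangulated categories with duality}

All triangulated categories are essentially small and satisfy the enriched octahedral axiom, and $2$ is invertible in them. All $t$-structures are bounded. A duality $D$ is a $\delta$-duality in the sense of \cite{Bal}, with $\delta=\pm1$, so that shifted dualities are included. We suppress the isomorphism $\mathrm{id}\cong D^2$ and index Witt groups homologically.

A \emph{form} is a symmetric morphism $\beta\colon b\to Db$. Its restriction along $f\colon a\to b$ is $\beta|_f=Df\,\beta f$. If $\beta$ and $\beta|_f$ are non-degenerate then $f$ is the inclusion of an orthogonal summand.

For $w\colon x\to y[1]$ put $w^\dagger=\delta(Dw)[1]\colon Dy\to Dx[1]$. The dual of an exact triangle $(u,v,w)$ is then the exact triangle $(Dv,Du,w^\dagger)$. A morphism $e\colon m\to Dm[1]$ is \emph{symmetric} if $e^\dagger=e$. Up to a shift, the symmetric isomorphisms are the forms which represent elements of $W_1$. We use the following results.

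\begin{enumerate}
\item[(W1)] If $e$ is symmetric and $Dm\xrightarrow{u}z\xrightarrow{v}m\xrightarrow{e}Dm[1]$ is exact, there is a non-degenerate form $\zeta$ on $z$ with $\zeta u=Dv$. Its isometry class $\partial e$ depends only on $e$. A non-degenerate form is zero in $W_0$ if and only if it is isometric to some $\partial e$ \cite[Theorems 2.6, 3.5]{Bal}.
\item[(W2)] An exact triple $\cA\to\cB\to\cC$ with duality has a long exact sequence of Witt groups. The map $W_1(\cC)\to W_0(\cA)$ sends $[e]$ to $\pm[\partial\hat e]$, with a fixed sign, for any symmetric lift $\hat e$ of $e$ \cite[Theorem 6.2]{Bal}, \cite[Theorem 2.1]{BW}.
\item[(W3)] If $\cA$ has a self-dual $t$-structure with heart $\cA^0$, then $H^0$ induces $W_0(\cA)\cong W(\cA^0)$, and $W_{\pm1}(\cA)=0$ \cite[Proposition 2.14]{SW}. The proof does not use the sign $\delta$.
\end{enumerate}

As in \cite{SW}, the Witt class of a degenerate form in an abelian category is that of the induced form on its image. It is unchanged by restriction along an epimorphism. If $a$ is isotropic for a non-degenerate form $\beta$, then $\beta\lhd a$ denotes the induced form on $a^\perp/a$.

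\subsection{Isotropic reduction}

We need an explicit cobordism between a form and its reduction, so we include a proof of the following lemma.

\begin{lemma}\label{reduction}
Let $\beta$ be a non-degenerate form on $b$, and let $\ell\xrightarrow{u}b\xrightarrow{v}m\xrightarrow{w}\ell[1]$ be exact. Suppose $\beta|_u=0$ and $\Hom(\ell,D\ell[-1])=0$. Put $\pi=\beta^{-1}Dv\colon Dm\to b$. Then:
\begin{enumerate}
\item there is a unique $\eta\colon\ell\to Dm$ with $\pi\eta=u$, and $e=\eta[1]\,w$ is symmetric;
\item there are an exact triangle $\ell\xrightarrow{\eta}Dm\xrightarrow{\pi'}b'\to\ell[1]$ and a non-degenerate form $\beta'$ on $b'$ such that $\beta'|_{\pi'}=\beta|_\pi$ and $\partial e\cong\beta\oplus-\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual triangle $(Dv,Du,w^\dagger)$ and the two hypotheses give a unique $\eta$ with $Dv\,\eta=\beta u$. Complete $(\eta,\beta)$ to a morphism $(\eta,\beta,\eta')$ from $(u,v,w)$ to the dual triangle. Both $\eta'$ and $D\eta$ compose with $v$ to give $Du\,\beta$. They agree because $\Hom(\ell[1],D\ell)=0$. Hence $e=\eta[1]\,w=w^\dagger D\eta=e^\dagger$.

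Choose an exact triangle $Dm\xrightarrow{u'}z\xrightarrow{v'}m\xrightarrow{e}Dm[1]$ and a form $\zeta$ as in (W1). Then $\zeta u'=Dv'$, $Du'\zeta=v'$ and $\zeta|_{u'}=0$. Since $e=\eta[1]\,w$, there is $s\colon b\to z$ with $su=u'\eta$ and $v's=v$. The form $h=\zeta|_s-\beta$ satisfies
\[
hu=Ds\,Dv'\,\eta-\beta u=Dv\,\eta-\beta u=0.
\]
So $h=gv$ for some $g\colon m\to Db$, and by symmetry $h=Dv\,Dg$. Put $s'=s-\frac12u'Dg$. Then $v's'=v$ and
\[
\zeta|_{s'}=\zeta|_s-\tfrac12Dv\,Dg-\tfrac12gv=\beta.
\]
We may therefore write $z=b\oplus b'$ and $\zeta=\beta\oplus-\beta'$, with $s'$ the inclusion of $b$. The first component of $u'$ is $\beta^{-1}Ds'\zeta u'=\pi$. Call the second $\pi'$. The equation $\zeta|_{u'}=0$ says that $\beta'|_{\pi'}=\beta|_\pi$.

Apply the octahedral axiom to the composite $Dm\to z\to b'$. It identifies the fibre of $\pi'$ with the fibre $\ell$ of $v's'=v$, in such a way that the map $\iota\colon\ell\to Dm$ satisfies $u'\iota=s'u$. Thus $\pi\iota=u$, and $\iota=\eta$.
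\end{proof}

Given a $t$-structure, an object $x$ and a subobject $a\subset H^0x$, let $x_{\leq a}$ be the fibre of $\tau^{\leq0}x\to H^0x/a$. Let $x_{>a}$ be the cone of $x_{\leq a}\to x$. So $x_{\leq a}$ has the negative cohomology of $x$ and $a$ in degree zero, while $x_{>a}$ has the positive cohomology of $x$ and $H^0x/a$ in degree zero.

\begin{lemma}\label{truncation}
Let $\gamma$ be a non-degenerate form on an object $c$ of a category $\cC$ with a self-dual $t$-structure. Let $a\subset H^0c$ be isotropic. Then Lemma \ref{reduction} applies to $c_{\leq a}\to c$. It yields a symmetric morphism $e_a\colon c_{>a}\to D(c_{>a})[1]$ with
\[
\partial e_a\cong\gamma\oplus-(H^0\gamma\lhd a).
\]
\end{lemma}

\begin{proof}
For $\ell=c_{\leq a}$ we have $\ell\in\cC^{\leq0}$ and $D\ell\in\cC^{\geq0}$. So $\Hom(\ell,D\ell[-1])=0$ and $\Hom(\ell,D\ell)=\Hom(a,Da)$, and the hypotheses hold. For $m=c_{>a}$ we have $Dm\in\cC^{\leq0}$. The triangle $Dm\to c\to D\ell$ shows that $\pi$ is an isomorphism on negative cohomology and is the inclusion of $a^\perp$ on $H^0$. The cone of $\eta$ is therefore $a^\perp/a$, and $\gamma'|_{\pi'}=\gamma|_\pi$ identifies the form on it.
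\end{proof}

Call an isotropic subobject $a$ \emph{admissible} if $a^\perp/a$ is semisimple. There is always a canonical admissible subobject.

\begin{lemma}\label{socle}
Let $b$ be an object of finite length with a non-degenerate form, in an abelian category with duality. Let $0=s_0\subset\cdots\subset s_N=b$ be its socle filtration. Then $a=\sum_ks_k\cap s_k^\perp$ is admissible.
\end{lemma}

\begin{proof}
If $k\leq l$ then $s_k$ is orthogonal to $s_l^\perp$, so $a$ is isotropic. Two chains in a modular lattice generate a distributive sublattice \cite[III.7]{Bir}. Hence
\[
a^\perp=\bigcap_k(s_k^\perp+s_k)=\sum_ks_{k+1}\cap s_k^\perp.
\]
The image of the $k$th summand in $a^\perp/a$ is a quotient of $(s_{k+1}\cap s_k^\perp)/(s_k\cap s_k^\perp)$. This embeds in the semisimple object $s_{k+1}/s_k$.
\end{proof}

\subsection{The splitting relation}

Let $\cA\xrightarrow{\imath_*}\cB\xrightarrow{\jmath^*}\cC$ be an exact triple with duality which forms gluing data as in \cite[\S1.4]{BBD}. Thus there are adjunctions $\imath^*\dashv\imath_*\dashv\imath^!$ and $\jmath_!\dashv\jmath^*\dashv\jmath_*$, and $D$ exchanges the left and right adjoints. Assume that $\cA$ has a self-dual $t$-structure. We assume nothing further about $\cC$.

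For a non-degenerate form $\beta$ on $b\in\cB$, restrict $\beta$ along $\imath_*\imath^!b\to b$ and apply $H^0$. This gives a form on $H^0\imath^!b$, whose image is that of $H^0\imath^!b\to H^0\imath^*b$. Let $\nu(\beta)$ be the induced non-degenerate form on this image.

Call $b$ \emph{minimal} if $\imath^*b\in\cA^{<0}$ and $\imath^!b\in\cA^{>0}$. Each $c\in\cC$ has a minimal extension, the fibre of $\jmath_*c\to\imath_*\tau^{\geq0}\imath^*\jmath_*c$. For minimal $b$ and $b'$ the outer terms of the exact sequence
\[
\Hom(\imath^*b,\imath^!b')\to\Hom(b,b')\to\Hom(\jmath^*b,\jmath^*b')\to\Hom(\imath^*b,\imath^!b'[1])
\]
vanish. So $\jmath^*$ is an equivalence from the minimal objects to $\cC$; compare \cite[Proposition 1.4.14]{BBD}. Its inverse $\js$ is additive and commutes with duality. If $\cC$ has a $t$-structure then $\js$ agrees with $\jmath_{!*}$ on its heart.

\begin{theorem}\label{splitting}
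For every non-degenerate form $\beta$ in $\cB$ we have
\[
[\beta]=\imath_*[\nu(\beta)]+[\js\jmath^*\beta]\in W_0(\cB).
\]
\end{theorem}

\begin{proof}
Let $x=\imath^!b$, let $a$ be the kernel of the form on $H^0x$, and put $\ell=\imath_*x_{\leq a}$. As in Lemma \ref{truncation}, the map $\ell\to b$ satisfies the hypotheses of Lemma \ref{reduction}. We obtain $\beta'$ on $b'$ with $[\beta']=[\beta]$. The cones of $\pi$ and $\pi'$ lie in $\cA$, so $\jmath^*\beta'\cong\jmath^*\beta$.

Apply $\imath^!$ to $Dm\xrightarrow{\pi}b\to D\ell$. We have $D\ell\in\cA^{\geq0}$, and $H^0x\to H^0D\ell=Da$ is zero by the choice of $a$. So $\imath^!\pi$ is an isomorphism on $H^k$ for $k\leq0$. The triangle $\ell\to Dm\to b'$ now shows that $\imath^!b'\in\cA^{\geq0}$ and $H^0\imath^!b'=H^0x/a$.

Since $\beta'|_{\pi'}=\beta|_\pi$, the restriction of $\beta'$ along $\imath_*H^0\imath^!b'\to b'$ is $\imath_*\nu(\beta)$. This is non-degenerate, so $\beta'\cong\imath_*\nu(\beta)\oplus\beta''$. The object $b''$ underlying $\beta''$ has $\imath^!b''\in\cA^{>0}$. Being self-dual it is minimal, so $\beta''\cong\js\jmath^*\beta$.
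\end{proof}

\subsection{Link forms and gluing}

Put $\Lambda=\imath^*\jmath_*\colon\cC\to\cA$. Let $e\colon m\to Dm[1]$ be symmetric in $\cC$, and consider the exact triangle
\[
k\xrightarrow{\epsilon}\jmath_!m\xrightarrow{\kappa}\jmath_*m\xrightarrow{d}k[1],\qquad k=\imath_*\imath^!\jmath_!m.
\]
There are no non-zero morphisms from $\jmath_!\cC$ to $\imath_*\cA$. So there is a unique $\lambda_e\colon k\to Dk$ with
\begin{equation}\label{lambda}
\lambda_e[1]\circ d=(D\epsilon)[1]\circ\jmath_*e.
\end{equation}
The maps $\imath^*d$ and $\imath^*D\epsilon$ are isomorphisms $\Lambda m\cong k[1]$ and $\Lambda Dm\cong Dk$. They provide a perfect pairing $\langle\ ,\ \rangle$ between $H^{-1}\Lambda m$ and $H^0\Lambda Dm$, and they identify $\lambda_e[1]$ with $\Lambda e$.

\begin{definition}
The \emph{link form} of $e$ is $q_e=H^0\lambda_e$. It is the form $\langle x,(\Lambda e)y\rangle$ on $H^{-1}\Lambda m$, and may be degenerate.
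\end{definition}

Let $\hat e=\jmath_*e\circ\kappa\colon\jmath_!m\to D(\jmath_!m)[1]$. It is the only morphism between these objects which restricts to $e$, so it is symmetric. Clearly $\jmath^*\partial\hat e\cong\partial e$.

\begin{lemma}\label{link lemma}
The morphism $\lambda_e$ is symmetric, and $[\nu(\partial\hat e)]=-[q_e]$.
\end{lemma}

\begin{proof}
Take an exact triangle $\jmath_*Dm\xrightarrow{u}z\xrightarrow{v}\jmath_!m\xrightarrow{\hat e}\jmath_*Dm[1]$ and a form $\zeta$ with $\zeta u=Dv$. Complete $(\mathrm{id},\jmath_*e)$ to a morphism from the rotated triangle $(\kappa,d,-\epsilon[1])$ to the rotated triangle $(\hat e,-u[1],-v[1])$. This gives $\phi\colon k\to z$ with
\[
v\phi=\epsilon,\qquad\phi[1]\circ d=-u[1]\circ\jmath_*e.
\]
Both $\imath^!v$ and $\imath^!\epsilon$ are isomorphisms, so $\phi$ is isomorphic to the counit $\imath_*\imath^!z\to z$. Finally
\[
(\zeta|_\phi)[1]\circ d=-(D\phi\,\zeta u)[1]\circ\jmath_*e=-(D\epsilon)[1]\circ\jmath_*e.
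\]
Hence $\zeta|_\phi=-\lambda_e$ by (\ref{lambda}).
\end{proof}

\begin{theorem}\label{gluing}
\begin{enumerate}
\item For every symmetric $e$ in $\cC$ we have $[\js\partial e]=\imath_*[q_e]$.
\item The assignment $q[e]=[q_e]$ on symmetric isomorphisms gives an exact sequence
\[
0\to W_1(\cB)\to W_1(\cC)\xrightarrow{q}W(\cA^0)\xrightarrow{\imath_*}W_0(\cB)\to W_0(\cC)\to0.
\]
\item The map $\beta\mapsto([\nu(\beta)],\jmath^*\beta)$ identifies $W_0(\cB)$ with the quotient of $W(\cA^0)\times MW_0(\cC)$ by the submonoid $N$ of all pairs $(-[q_e],\partial e)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{splitting} to $\partial\hat e$, whose class is zero, and use Lemma \ref{link lemma}. If $e$ is an isomorphism then $\partial\hat e$ lies in $\cA$, and its class in $W(\cA^0)$ is $[\nu(\partial\hat e)]=-[q_e]$. So (2) follows from (W2) and (W3).

For (3), consider the map of monoids $\Psi(\alpha,\gamma)=\imath_*\alpha+[\js\gamma]$. It is surjective by Theorem \ref{splitting}, and vanishes on $N$ by (1). Conversely suppose $\Psi(\alpha,\gamma)=0$. Then $[\gamma]=0$, so $\gamma\cong\partial e$ for some $e$ by (W1). By (1), $\imath_*(\alpha+[q_e])=0$. By (2), $\alpha+[q_e]=-[q_{e'}]$ for a symmetric isomorphism $e'$. As $\partial e'=0$ we get
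\[
(\alpha,\gamma)=(-[q_{e\oplus e'}],\partial(e\oplus e'))\in N.
\]
If $\Psi(x)=\Psi(y)$, choose $z$ with $\Psi(z)=-\Psi(x)$. Then $x+z$ and $y+z$ lie in $N$, and $x+(y+z)=y+(x+z)$. So $\Psi$ induces a bijection on the quotient. Theorem \ref{splitting} identifies its inverse.
\end{proof}

\subsection{Self-dual $t$-structures on the quotient}

Now suppose that $\cC$ also has a self-dual $t$-structure. Then $W_1(\cC)=0$, so $\imath_*$ is injective on $W(\cA^0)$. Let $\beta$ be a non-degenerate form in $\cB$, let $\gamma=\jmath^*\beta$ have underlying object $c$, and let $a\subset H^0c$ be isotropic.

\begin{corollary}\label{formula}
In $W_0(\cB)$ we have
\[
[\beta]=\imath_*\big([\nu(\beta)]+[q_{e_a}]\big)+[\jmath_{!*}(H^0\gamma\lhd a)].
\]
\end{corollary}

\begin{proof}
Lemma \ref{truncation} and Theorem \ref{gluing}(1) give $[\js\gamma]-[\jmath_{!*}(H^0\gamma\lhd a)]=\imath_*[q_{e_a}]$. Substitute this in Theorem \ref{splitting}.
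\end{proof}

The correction can be expanded using the spectral sequence
\[
E_2^{p,r}=H^p\Lambda(H^rc)\Longrightarrow H^{p+r}\Lambda c.
\]
We take its differentials with the signs induced by the truncation triangles of $c$.

\begin{proposition}\label{leray}
Let $q_0$ be the link form of the morphism which Lemma \ref{truncation} attaches to $H^0\gamma$ and $a$. For $k\geq1$ let $q_k$ be the form $\langle x,d_{2k+1}y\rangle$ on $E_{2k+1}^{-1-k,k}$. Then $[q_{e_a}]=\sum_{k\geq0}[q_k]$.
\end{proposition}

\begin{proof}
We construct forms $\gamma_k$ on $c_k=\tau^{\geq-k}\tau^{\leq k}c$ by descending induction, starting from $\gamma_k=\gamma$ for large $k$. For $k\geq1$, Lemma \ref{reduction} applies to $\ell=(H^{-k}c)[k]\to c_k$. Here $m=\tau^{>-k}c_k$, and $\pi$ identifies $Dm$ with $\tau^{<k}c_k$. So we obtain $\gamma_{k-1}$ on $c_{k-1}$ and a symmetric morphism $e_k$ with $\partial e_k\cong\gamma_k\oplus-\gamma_{k-1}$. At the end $\gamma_0\cong H^0\gamma$. Theorem \ref{gluing}(1) and the injectivity of $\imath_*$ give
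\[
[q_{e_a}]=[q_0]+\sum_{k\geq1}[q_{e_k}].
\]
Now $e_k=\eta[1]\,w$, where $w$ is the boundary map of the truncation triangle and $D\eta$ is the projection $m\to(H^kc)[-k]$. Hence $q_{e_k}(x,y)=\langle\bar x,wy\rangle$, where $\bar x\in E_2^{-1-k,k}$ is the image of $x\in H^{-1}\Lambda m$. By symmetry this also depends only on $\bar y$. The classes $\bar y$ are exactly those which survive to page $2k+1$, and $wy$ represents $d_{2k+1}\bar y$. If $\bar y$ is a boundary then $y$ can be chosen with $wy=0$. So $q_{e_k}$ is the restriction of $q_k$ along the epimorphism $H^{-1}\Lambda m\to E_{2k+1}^{-1-k,k}$.
\end{proof}

\section{Application to stratified spaces}\label{geometry}

\subsection{Adding a stratum}

Let $S$ be a closed stratum of $X$ with complement $U$. The constructible derived categories of $S$, $X$ and $U$ form gluing data. Give them the duality $D[-n]$ which defines $W_n$, and suppose that $h=(n-\dim S)/2$ is an integer. Then the local systems placed in degree $h$ form the heart of a self-dual $t$-structure on $S$. So Theorem \ref{gluing} applies, and proves Theorem \ref{all strata}(1). If $L$ is the link of $S$ then $H^p\Lambda\mathcal M$ is the local system with stalk $\mathbb H^{p+h}(L;\mathcal M)$.

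\subsection{The canonical decomposition}

In this subsection and the next all strata have even dimension. We take $n=0$. Antisymmetric forms are covered by changing the sign of $\mathrm{id}\cong D^2$.

We recall from \cite[Corollaries 2.12, 2.13, 3.2]{SW} how the homomorphisms $c_S$ are determined. Every Witt class is represented by a form on a semisimple perverse sheaf. Such a form is an orthogonal sum $\bigoplus_S\jmath_{S!*}\alpha_S$, with each $\alpha_S$ a form on a shifted semisimple local system, and its components are the classes $[\alpha_S]$. In particular $c_S$ commutes with restriction to an open union of strata containing $S$.

\begin{definition}\label{def qS}
Let $U_S$ be the union of the strata of dimension greater than $\dim S$. Given a non-degenerate form $\beta$ on $\mathcal B$, let $a\subset{}^pH^0(\mathcal B|_{U_S})$ be the subobject of Lemma \ref{socle}. Then $q_S(\beta)$ is the link form of $e_a$ along the closed stratum $S$ of $U_S\cup S$.
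\end{definition}

\begin{proof}[Proof of Theorem \ref{main formula}]
The subset $U_S\cup S$ is open, so we may assume it is all of $X$. Apply Corollary \ref{formula}. Since $a^\perp/a$ is semisimple, the last term is a form on a sum of simple perverse sheaves, none of them supported on $S$. Its component at $S$ is therefore zero. The component of the first term is $[\nu_S(\beta)]+[q_S(\beta)]$.
\end{proof}

The proof works for any admissible $a$, so $[q_S(\beta)]$ can be computed from whichever is convenient.

\begin{corollary}\label{criteria}
\begin{enumerate}
\item Fix a stratum $S$. The equation $c_S(\beta)=[\nu_S(\beta)]$ holds for all non-degenerate forms on perverse sheaves if and only if $[q_e]=0$ for every symmetric $e\colon\mathcal M\to D\mathcal M[1]$ with $\mathcal M$ a perverse sheaf on $U_S$. The same holds with complexes in place of perverse sheaves.
\item Formula (\ref{cs}) holds for $\beta$ if and only if, for every stratum $T$,
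\[
[q_T(\beta)]=\sum_S[q_T(\jmath_{S!*}\nu_S(\beta))].
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $\mathcal B$ is perverse then so is the source of $e_a$. So the condition in (1) is sufficient. Conversely, given $e$, extend $\partial e$ to a form $\beta$ on $X$ by applying $\js$ one stratum at a time, in order of decreasing dimension and beginning with $S$. The result is perverse if $\mathcal M$ is. We have $\nu_S(\beta)=0$, whereas $c_S(\beta)=[q_e]$ by Theorem \ref{gluing}(1).

For (2), apply $c_T$ to both sides of (\ref{cs}). The form $\nu_T(\jmath_{S!*}\alpha)$ is $\alpha$ if $T=S$ and zero otherwise, so the terms $[\nu_T(\beta)]$ cancel.
\end{proof}

The vanishing condition on links in \cite[Corollary 3.11]{SW} says that $H^{-1}\Lambda\mathcal M=0$ for simple perverse $\mathcal M$, and hence for all perverse $\mathcal M$. It is thus a special case of the condition in (1).

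\subsection{Signatures of stratified maps}

Take $\F=\Q$. Let $f\colon Y\to X$ be a stratified map of compact Whitney stratified spaces with even-dimensional strata, where $Y$ is an oriented pseudomanifold of dimension divisible by $4$. Let $\beta_f$ be the form on $Rf_*\IC(Y)$. The stalk of $\nu_S(\beta_f)$ is the intersection form of $F_S$ \cite[\S4]{CS}. Write $\sigma(q_S)$ for the signature of the stalk of $q_S(\beta_f)$.

\begin{corollary}\label{signature}
If the strata of $X$ are simply connected and oriented then
\[
\sigma(Y)=\sum_{\dim S\equiv0\,(4)}\big(\sigma(F_S)+\sigma(q_S)\big)\,\sigma(\overline S).
\]
\end{corollary}

\begin{proof}
The group $W_0(S)$ is $W(\Q)$ if $4$ divides $\dim S$, and is zero otherwise. It is embedded in $W_0(X)$ by tensoring with the intersection form on $\IC(\overline S)$. Apply Theorem \ref{main formula}, push forward to a point and take signatures.
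\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
Choose integers $k_1,\dots,k_t$ with $\sum k_i=0$ and $\sum\operatorname{sign}k_i=r$. For example $(1,1,-2)$ gives $r=1$. Choose disjoint closed coordinate balls $B_i\subset X$ with centres $x_i$. Let $P=\{x_1,\dots,x_t\}$ and let $M$ be the complement of the interiors of the balls.

The image of $H^{2n-1}(M;\Z)\to H^{2n-1}(\partial M;\Z)=\Z^t$ consists of the vectors with sum zero. Also $M$ has the homotopy type of a complex of dimension at most $2n-1$. By Hopf's theorem there is therefore a map $M\to S^{2n-1}$ of degree $k_i$ on the $i$th boundary sphere. Let $\xi$ be the pullback of the tangent bundle of $S^{2n}$ along
\[
M\times S^1\to S^{2n-1}\times S^1\to S^{2n},
\]
where the second map has degree one. The restriction $\xi_i$ of $\xi$ to $\partial B_i\times S^1$ has Euler number $2k_i$. Let
\[
Y=\partial D(\xi)=S(\xi)\cup\bigcup_iD(\xi_i)
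\]
be the boundary of the unit disc bundle. Since $Y$ bounds, $\sigma(Y)=0$.

Define $f$ on $S(\xi)$ to be the projection to $M$. For $v\in D(\xi_i)$ lying over $(y,\theta)\in\partial B_i\times S^1$, put $f(v)=|v|^2y\in B_i$. The map $v\mapsto(v/|v|,|v|^2)$ identifies the complement of the zero section in $D(\xi_i)$ with $S(\xi_i)\times(0,1]$. This is the sphere bundle of the radial extension of $\xi$ over $(B_i-x_i)\times S^1$. So $Y$ has a smooth structure for which $f$ is smooth and is a sphere bundle over $(X-P)\times S^1$ followed by projection.

The general fibre of $f$ is $S^1\times S^{2n-1}$, and $f^{-1}(x_i)$ is the zero section $S^{2n-1}\times S^1$. These zero sections and their complement form a Whitney stratification of $Y$ with even-dimensional strata, for which $f$ is stratified.

As $n\geq2$, the general fibre has no cohomology in degree $n$. So $\nu_{X-P}=0$. The space $F_{x_i}$ is the Thom space of $\xi_i$. Its intersection form is that of $D(\xi_i)$, which is $\langle2k_i\rangle$. Hence $\sum_i\sigma(F_{x_i})=r$.
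\end{proof}

\begin{remark}
Collapse each singular fibre to a point. By Novikov additivity the resulting Witt space has signature $-r$, and now every $\nu_S$ is zero. So for a fixed stratified base the local systems of Cappell and Shaneson do not determine the signature by any formula.

The bound on the dimension is sharp. Over a surface the links are circles, so $q_k=0$ for $k\geq1$. Corollary \ref{formula} with $a=0$ then gives (\ref{cs}).
\end{remark}

\begin{remark}
These examples have depth one, and their links satisfy the vanishing condition of \cite[Corollary 3.11]{SW}. There is no conflict with that result, which concerns perverse sheaves. By Theorem \ref{main formula} and Proposition \ref{leray},
\[
[\nu_S({}^pH^0\beta)]-[\nu_S(\beta)]=\sum_{k\geq1}[q_k].
\]
The application to direct images at the end of \cite[\S3.5]{SW} identifies these two classes, and needs this correction.
\end{remark}

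\subsection{Strata of odd dimension}

We now prove the remaining parts of Theorem \ref{all strata}. Self-duality of a local system on $S$ always refers to the duality twisted by the orientation sheaf.

\begin{proof}[Proof of Theorem \ref{all strata}(2)]
Let $\mathcal L$ be a direct sum of self-dual simple local systems on $S$. Let $\IC(\mathcal L)$ be its lower middle perversity Deligne extension to $\overline S$ \cite{GM}, with $\mathcal L$ in degree zero. For a stratum $T\subset\overline S-S$ of codimension $p$ in $\overline S$, the construction and the hypothesis give
\[
\mathcal H^ik_T^*\IC(\mathcal L)=0\ \text{ for } i>\tfrac p2-1,\qquad \mathcal H^ik_T^!\IC(\mathcal L)=0\ \text{ for } i<\tfrac p2+1.
\]
The duality $D[-\dim S]$ exchanges these conditions. The argument used to define $\js$, applied one stratum at a time, shows that restriction to $S$ is fully faithful on complexes satisfying them. So $\IC$ is an additive functor which commutes with duality.

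By \cite[Corollary 2.12]{SW}, the Witt groups of local systems on $S$ are those of the semisimple category of such $\mathcal L$. In that category metabolic forms are hyperbolic. Hence $\IC$ induces maps $W_n(S)\to W_n(X)$ for all $n$. If $S$ is open they are sections of the restriction maps, so the long exact sequence of $X-S$, $X$ and $S$ splits. By induction on the number of strata, $\bigoplus_SW_n(S)\to W_n(X)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all strata}(3)]
Let $R=\Z[\frac12]$. We first check that each $W_n(S)\otimes R$ is free. By d\'evissage \cite{QSS}, $W_n(S)$ is a direct sum of Witt groups of hermitian or skew-hermitian forms over finite-dimensional division algebras with involution. The torsion in such a group is $2$-primary \cite{Sch}. A class is torsion exactly when its signatures vanish at all orderings of the fixed field of the centre \cite{LU}. So the quotient by torsion embeds in the group of bounded integer-valued functions on a set, which is free abelian \cite{Nob}.

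Now tensor all groups with $R$ and induct on the dimension. Let $U$ be the union of the strata of top dimension. Let $C'$ be a complex with the required properties for $X-U$. Since $W_*(U)$ is free, the connecting map
\[
\rho\colon W_*(U)\to W_{*-1}(X-U)\cong H_{*-1}(C')
\]
lifts to the cycles of $C'$. Use a lift to extend the differential to $C=C'\oplus W_*(U)$. Both $H_*(C)$ and $W_*(X)$ are extensions of $\ker\rho$ by $\operatorname{coker}\rho$. As $R$ is a principal ideal domain, $\ker\rho$ is free. So both extensions split, and the groups are isomorphic.

If $-1$ is a square then every form is isometric to its negative. All the Witt groups are then vector spaces over $\Z/2$, and the same induction applies with $R=\Z/2$.
\end{proof}

The next example proves Theorem \ref{all strata}(4). It was suggested by the exact octagon of Witt groups of $\C/\R$ \cite{Lew}. The sheaf $\mathcal E$ in it is defined by a lagrangian boundary condition of the kind studied by Banagl \cite{Ban}.

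\begin{example}
Take $\F=\R$. Let a generator of $G=\Z/4$ act on $S^3\subset\C^2$ by multiplication by $i$, and on the half-plane $H=\{(x,y):x\geq0\}$ by $(x,y)\mapsto(x,-y)$. Put $X=(S^3\times H)/G$. The origin, the rest of $\partial H$ and the interior of $H$ give three strata:
\begin{itemize}
\item $Z$, of dimension $3$, orientable, with fundamental group $G$;
\item $T$, of dimension $4$, orientable, with fundamental group $\Z/2$;
\item $S$, of dimension $5$, non-orientable, with fundamental group $G$.
\end{itemize}
The simple real representations of $G$ are two characters and $V=\C$, on which the generator acts by $i$. On $Z$, antisymmetric forms on sums of copies of $V$ correspond to skew-hermitian forms over $\C$. So $W_1(Z)=\Z$, generated by any non-degenerate antisymmetric form on $V$. On $T$ we have $W_0(T)=\Z^2$ and $W_2(T)=0$. On $S$ the duality exchanges the two characters, and the forms on $V$ are $\operatorname{Re}(\mu zw)$ for $\mu\in\C$. So $W_1(S)=W(\C)=\Z/2$.

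The direct sum $C_*$ of the Witt groups of the strata therefore has
\[
C_2=0,\qquad C_1=\Z\oplus\Z/2,\qquad C_0=\Z^2.
\]
For any differential of degree $-1$, the group $H_1(C)$ contains $\Z/2$. We show that $W_1(X)\cong\Z$.

Let $U=S\cup T$. The long exact sequence gives $W_2(U)=0$, and shows that $W_1(U)\to W_1(S)=\Z/2$ is an isomorphism. So by Theorem \ref{gluing}(2) there is an exact sequence
\begin{equation}\label{extension}
0\to W_1(Z)\to W_1(X)\to\Z/2\to0.
\end{equation}

Consider the lines $V_\pm=\R e^{\pm\pi i/4}\subset V$. They are lagrangian for $\operatorname{Re}(zw)$ and are exchanged by the generator of $G$. Let $\mathcal E$ be the subsheaf of the local system $V$ on $U$ with stalk $V$ on $S$ and stalk $V_\pm$ where $x=0$ and $\pm y>0$. Write $k\colon S\to U$ for the inclusion. Locally along $T$ we have $\mathcal E\cong k_*\R\oplus k_!\R$, and duality exchanges the summands. So $\operatorname{Re}(zw)$ defines a non-degenerate form $\gamma\colon\mathcal E\to D\mathcal E[-5]$. Its class generates $W_1(U)$.

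The subspace $K=\{(z,iz)\}\subset V^2$ is a $G$-invariant lagrangian, complementary to both $V_+^2$ and $V_-^2$. So there is a short exact sequence
\[
0\to k_!K\to\mathcal E^2\to k_*(V^2/K)\to0
\]
whose outer terms are dual to one another. Lemma \ref{reduction} applies to it with $b'=0$. We obtain a symmetric morphism $e$ on $m=k_*(V^2/K)$ with $\partial e\cong\gamma\oplus\gamma$.

The link of $Z$ is a closed arc. The cohomology of $\mathcal E$ on it vanishes because $V=V_+\oplus V_-$. Hence $\Lambda e$ is an isomorphism. The complex $\Lambda m$ is the local system $V^2/K\cong V$ in a single degree. So $q_e$ is a non-degenerate form on $V$, and generates $W_1(Z)$. By Theorem \ref{gluing}(1),
\[
2[\js\gamma]=\imath_*[q_e].
\]
Thus (\ref{extension}) does not split, and $W_1(X)$ is infinite cyclic, generated by $[\js\gamma]$.
\end{example}

\end{document}
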